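# A Short Proof of Linear Convergence for Inexact Gradient Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golbabaee and Davies proved that the iterative projected gradient (IPG) algorithm converges linearly on an arbitrary model set, with noisy measurements and inexact gradient and projection oracles, provided that the upper embedding constant is less than twice the local lower one. We give a short proof of this theorem which never evaluates the objective function. It compares the new iterate with the true signal, cancels one cross term and solves a scalar quadratic inequality. The resulting one-step bound lowers the noise constant. It also yields their theorem on $(1+\epsilon)$-approximate projections, with a faster rate and under a weaker embedding condition.

## I. Introduction

In compressed sensing (CS) one observes $y\approx Ax^*$, where $A\in\mathbb R^{m\times n}$ is known and the signal $x^*$ belongs to a possibly nonconvex model $\mathcal C\subseteq\mathbb R^n$. A standard estimate is a solution of

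$$
\min_{x\in\mathcal C}\ \Big\{f(x):=\tfrac12\|y-Ax\|^2\Big\}.
$$

IPG approaches this problem by alternating a gradient step of size $\mu$ with a projection onto $\mathcal C$. Either operation may be too expensive to perform exactly. The main theorem of Golbabaee and Davies [1, Theorem 1] bounds the effect of errors in both. In particular, errors which decay fast enough cost nothing in accuracy or in the rate of convergence.

### A. Contributions

We prove that theorem by a direct argument, whose error-free case fits in one display. Let $u$ and $v$ be the differences between the iterate and $x^*$ before and after one step. Then

$$
\|Av\|^2+\|Au\|^2=\|A(v-u)\|^2+2\langle Av,Au\rangle\le\frac{\|v-u\|^2}{\mu}+2\langle Av,Au\rangle\le\frac{\|u\|^2}{\mu}.
$$

The first inequality is the upper embedding bound. The second says that the projection returns a point at least as close to its input as $x^*$ is. A lower embedding constant $\alpha$ makes the left side at least $\alpha(\|v\|^2+\|u\|^2)$, and the contraction factor $\sqrt{1/(\mu\alpha)-1}$ follows. Projection error adds a constant to this inequality, while noise and gradient error add terms linear in $v$. No further idea is needed for the general case.

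For comparison, the proof in [1] expands the objective three times, once for each pair among the two iterates and $x^*$. It completes a square to bring in the projection, undoes that square, and completes another to pass from the residual back to the error. We apply the hypotheses to the same pairs of points, but need none of these manipulations. We also obtain slightly stronger statements (Remarks 1 and 2).

### B. Paper organization

Section II discusses earlier proofs and Section III defines the oracles. Section IV states the results, and Section V proves them without appeal to any outside result. Section VI concludes.

## II. Related works

One family of proofs follows the decrease of the objective. Garg and Khandekar [2] analysed sparse recovery in this way under the restricted isometry condition $\delta_{2s}<1/3$, which corresponds to a ratio of embedding constants below $2$. Blumensath [3] extended the argument to general models, for ratios below $1.5$. The proof in [1] refines Blumensath's, and a version of our inequality (9), written for the residual, occurs midway through it.

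Later proofs in this family treat special cases. Shah and Hegde [4] combine the projection inequality with an expansion of the objective. They reach the error-free case of (9), assuming an upper embedding bound on all of $\mathbb R^n$. Raj, Li and Bresler [5] allow a constant projection error, with noiseless data and exact gradients.

A second family works directly with the error vectors. Our first step, expanding the projection inequality around the true signal, is taken from Foucart's analysis of iterative hard thresholding [6]. There the resulting cross term $\langle v,(I-\mu A^TA)u\rangle$ is estimated using the subspace structure of sparse vectors, which an arbitrary set lacks. The general framework of [7], [8] assumes instead that $I-\mu A^TA$ shrinks all differences of model points. The hypotheses of [1] do not imply this. For example, if $A=[1\ \ L]$ and $\mathcal C$ is the first coordinate axis, both embedding constants equal $1$, yet $I-A^TA$ maps $(1,0)$ to $(0,-L)$.

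We start as in the second family, but cancel the cross term rather than estimate it. The cancellation requires only the hypotheses of the first family.

## III. Preliminaries

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\operatorname{dist}(z,\mathcal C)=\inf_{x\in\mathcal C}\|x-z\|$. The exact gradient is $\nabla f(x)=A^T(Ax-y)$. The oracles below are those of [1].

Starting from $x^0\in\mathcal C$, iteration $k\ge1$ takes an inexact gradient step

$$
z^k=x^{k-1}-\mu g^k,\qquad \|g^k-\nabla f(x^{k-1})\|\le\nu_g^k, \tag{1}
$$

and then selects $x^k\in\mathcal C$ in one of two ways.

### A. Fixed and progressive fixed precision oracles

Here $x^k$ is any point of $\mathcal C$ with

$$
\|x^k-z^k\|^2\le\operatorname{dist}(z^k,\mathcal C)^2+(\nu_p^k)^2. \tag{2}
$$

Constant tolerances $\nu_g^k,\nu_p^k\ge0$ give the *fixed precision* (FP) scheme. Decaying tolerances give the *progressive fixed precision* (PFP) scheme.

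### B. $(1+\epsilon)$-approximate projection

Here $\epsilon\ge0$ is fixed and $x^k$ is any point of $\mathcal C$ with

$$
\|x^k-z^k\|\le(1+\epsilon)\operatorname{dist}(z^k,\mathcal C). \tag{3}
$$

## IV. Main results

### A. The embedding assumption

We use the hybrid local-uniform assumption of [1], where $\alpha$ is denoted by $\alpha_{x^*}$.

**Assumption 1.** The signal $x^*$ lies in $\mathcal C$, and there are constants $\alpha,\beta>0$ such that

$$
\|A(x-x')\|^2\le\beta\|x-x'\|^2\qquad\forall x,x'\in\mathcal C, \tag{ULE}
$$

$$
\|A(x-x^*)\|^2\ge\alpha\|x-x^*\|^2\qquad\forall x\in\mathcal C. \tag{LLE}
$$

We disregard the trivial case $\mathcal C=\{x^*\}$, so that $\alpha\le\beta$ and $A\neq0$. For $0<\mu\le1/\beta$ we set

$$
\rho=\sqrt{\frac1{\mu\alpha}-1},\qquad w=\|y-Ax^*\|.
$$

### B. Linear convergence with (P)FP oracles

**Theorem 1.** *Let Assumption 1 hold with $\beta<2\alpha$, and let $(2\alpha)^{-1}<\mu\le\beta^{-1}$. Then $\rho<1$, and the iterates (1), (2) satisfy*

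$$
\|x^k-x^*\|\le\rho^k\|x^0-x^*\|+\sum_{i=1}^k\rho^{k-i}\mathbf e^i+\frac{2w}{\sqrt\alpha\,(1-\rho)},
\qquad
\mathbf e^i:=\frac{2\nu_g^i}{\alpha}+\frac{\nu_p^i}{\sqrt{\mu\alpha}}. \tag{4}
$$

**Remark 1.** Theorem 1 of [1] is the case $x^0=0$ of (4), with $2\sqrt\beta/\alpha$ in place of the noise factor $2/\sqrt\alpha$. It follows from (4) because $\alpha\le\beta$.

The FP and PFP guarantees of [1] follow by summing a geometric progression.

**Corollary 1.** *If $\mathbf e^i\le E$ for all $i$, the sum in (4) is at most $E/(1-\rho)$. If $\mathbf e^i\le Er^i$ for all $i$, with $0<r<1$, the sum is at most*

$$
\frac{E\max(\rho,r)^k}{1-\min(\rho,r)/\max(\rho,r)}\quad\text{for } r\ne\rho,
\qquad\qquad
Ek\rho^k\quad\text{for } r=\rho.
$$

### C. Linear convergence with $(1+\epsilon)$-approximate projection

**Theorem 2.** *Let Assumption 1 hold, and suppose that for some $\delta\in[0,1)$*

$$
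\sqrt{2\epsilon+\epsilon^2}\le\delta\frac{\sqrt\alpha}{\|A\|}\qquad\text{and}\qquad\beta<(2-\delta^2)\alpha.
$$

*Let $((2-\delta^2)\alpha)^{-1}<\mu\le\beta^{-1}$. Then $\rho_\delta:=\sqrt{\rho^2+\delta^2}<1$, and the iterates (1), (3) satisfy*

$$
\|x^k-x^*\|\le\rho_\delta^k\|x^0-x^*\|+\kappa_g\sum_{i=1}^k\rho_\delta^{k-i}\nu_g^i+\frac{\kappa_w\,w}{1-\rho_\delta}, \tag{5}
$$

*where $\kappa_g=2/\alpha+\delta\sqrt\mu/\|A\|$ and $\kappa_w=2/\sqrt\alpha+\delta\sqrt\mu$.*

**Remark 2.** Theorem 2 of [1] has $2-2\delta+\delta^2$ in place of $2-\delta^2$, the rate $\rho+\delta$ in place of $\rho_\delta$, and $2\sqrt\beta/\alpha$ in place of $2/\sqrt\alpha$. Since $2-2\delta+\delta^2\le2-\delta^2$, its hypotheses imply ours. Since $\rho_\delta\le\rho+\delta$, our bound implies its conclusion.

### D. A converse example for infeasible starting points

The requirement $x^0\in\mathcal C$ is implicit in [1], whose proofs set $x^0=0$ and apply both embedding inequalities to that point. It cannot be dropped. Take

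$$
A=[1\ \ 1],\qquad\mathcal C=\{(s,1):s\in\mathbb R\},\qquad x^*=(0,1),\qquad y=1,\qquad\mu=9/10.
$$

Then $\alpha=\beta=1$, $w=0$ and $\rho=1/3$. An exact step from $x^0=0\notin\mathcal C$ gives $x^1=(9/10,1)$, whose error $9/10$ exceeds $\rho\|x^*\|=1/3$.

Since $x^1$ always lies in $\mathcal C$, both theorems apply to an arbitrary initialization if the iterations are counted from $x^1$.

## V. Proofs

Fix an iteration $k$ and drop its index from $z,g,\nu_g,\nu_p$. Put $u=x^{k-1}-x^*$, $v=x^k-x^*$ and $\eta=y-Ax^*$. By (1),

$$
g=A^T(Au-\eta)+\xi,\qquad\|\eta\|=w,\quad\|\xi\|\le\nu_g. \tag{6}
$$

### A. Proof of Theorem 1

Since $x^*\in\mathcal C$, condition (2) gives $\|v-u+\mu g\|^2\le\|\mu g-u\|^2+\nu_p^2$, that is,

$$
\|v-u\|^2+2\mu\langle v,g\rangle\le\|u\|^2+\nu_p^2. \tag{7}
$$

The vector $v-u=x^k-x^{k-1}$ is a difference of points of $\mathcal C$, so (ULE) and $\mu\beta\le1$ give

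$$
\mu\big(\|Av\|^2-2\langle Av,Au\rangle+\|Au\|^2\big)\le\|v-u\|^2. \tag{8}
$$

Add (7) and (8), and substitute (6). The terms $\|v-u\|^2$ and $2\mu\langle Av,Au\rangle$ cancel. Dividing by $\mu$ and applying Cauchy–Schwarz to $\langle Av,\eta\rangle$ and $\langle v,\xi\rangle$ leaves

$$
\|Av\|^2+\|Au\|^2\le\frac{\|u\|^2+\nu_p^2}{\mu}+2w\|Av\|+2\nu_g\|v\|. \tag{9}
$$

Let $t=\|Av\|/\sqrt\alpha$. By (LLE), $\|v\|\le t$ and $\|Au\|^2\ge\alpha\|u\|^2$. Dividing (9) by $\alpha$ therefore yields

$$
t^2\le c^2+bt,\qquad\text{where}\quad c=\sqrt{\rho^2\|u\|^2+\frac{\nu_p^2}{\mu\alpha}},\quad b=\frac{2\nu_g}{\alpha}+\frac{2w}{\sqrt\alpha}.
$$

This forces $t\le c+b$, since otherwise $t(t-b)>c^2$. Hence

$$
\|v\|\le\sqrt{\rho^2\|u\|^2+\frac{\nu_p^2}{\mu\alpha}}+\frac{2\nu_g}{\alpha}+\frac{2w}{\sqrt\alpha}. \tag{10}
$$

In particular $\|v\|\le\rho\|u\|+\mathbf e^k+2w/\sqrt\alpha$. We have $\rho<1$ because $2\mu\alpha>1$, and iterating gives (4). ∎

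### B. Proof of Corollary 1

The first claim follows from $\sum_{j\ge0}\rho^j=1/(1-\rho)$. For the second, list the numbers $\rho^{k-i}r^i$, $0\le i\le k$, in decreasing order. They form a geometric progression with first term $\max(\rho,r)^k$ and ratio $\min(\rho,r)/\max(\rho,r)$. When $r=\rho$, each of the $k$ terms with $i\ge1$ equals $\rho^k$. ∎

### C. Proof of Theorem 2

Following [1], we regard the relative error as an additive one. With $d=\operatorname{dist}(z,\mathcal C)$, the square of (3) is exactly (2) for $\nu_p=\sqrt{2\epsilon+\epsilon^2}\,d$. Thus (10) holds with this value of $\nu_p$. Since $x^{k-1}\in\mathcal C$, we have $d\le\mu\|g\|$, so by (6)

$$
d\le\mu\|A\|\big(\|Au\|+w\big)+\mu\nu_g. \tag{11}
$$

By (ULE), $\sqrt\mu\|Au\|\le\|u\|$. Together with (11) and the hypothesis on $\epsilon$, this gives

$$
\frac{\nu_p}{\sqrt{\mu\alpha}}\le\frac{\delta d}{\sqrt\mu\,\|A\|}\le\delta\|u\|+s,\qquad s:=\delta\sqrt\mu\Big(w+\frac{\nu_g}{\|A\|}\Big).
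$$

By the triangle inequality in $\mathbb R^2$, the square root in (10) is then at most $\rho_\delta\|u\|+s$. Hence

$$
\|v\|\le\rho_\delta\|u\|+\kappa_g\nu_g+\kappa_ww.
$$

The lower bound on $\mu$ gives $\rho_\delta^2=1/(\mu\alpha)-1+\delta^2<1$, and iterating gives (5). ∎

**Remark 3.** A variant considered in [1] replaces $\operatorname{dist}(z^k,\mathcal C)$ in (2) and (3) by $\operatorname{dist}(z^k,\mathcal C')$, where $x^*\in\mathcal C'\cap\mathcal C$. Both theorems hold for it as well. The proof of Theorem 1 is unchanged. In Theorem 2 the point $x^{k-1}$ need not lie in $\mathcal C'$, so we use $d\le\|z-x^*\|=\|u-\mu g\|$ instead. This again gives (11), by (6) and the bound

$$
\|u-\mu A^TAu\|^2=\|u\|^2-2\mu\|Au\|^2+\mu^2\|A^TAu\|^2\le\mu^2\|A\|^2\|Au\|^2,
$$

which follows from (LLE) and $2\mu\alpha>1$.

## VI. Conclusion and discussions

Both convergence theorems of [1] follow from the one-step bound (10), which comes from adding the projection inequality to the upper embedding inequality. The proof of Theorem 1 uses the upper embedding only once, on the difference of consecutive iterates, and this is why $\beta$ is absent from (4). In (10) the projection error combines with the contraction term as a sum of squares, which accounts for the better rate and the weaker embedding condition of Theorem 2.
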